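\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{fact}{Fact}

\newcommand{\Bad}{\mathbf{Bad}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\bj}{\mathbf{j}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\off}{off}

\begin{document}

\title[Bad approximation for an open set of weights]{Complex points that are badly approximable\\ for an open set of weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schmidt's conjecture, now a theorem, provides real points that are badly approximable for countably many weights at once. We consider an open set of weights, for approximation to points of $\C^N$ by Gaussian rationals with $N\ge2$. The outcome depends on the parity of $N$. The points that are badly approximable for all weights in some neighbourhood of the equal weights form a set of Hausdorff dimension exactly $1$ if $N$ is odd, and $0$ if $N$ is even. For $m$ linear forms in $n$ variables, with $m+n\ge3$, the dimension is $\min\{m,n\}$ if $m+n$ is even and $0$ otherwise. As a consequence, in odd dimensions the complex Littlewood conjecture becomes false when it is restricted to approximations whose errors are nearly balanced.
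\end{abstract}

\keywords{Badly approximable points, Schmidt's conjecture, Littlewood's conjecture, Hausdorff dimension, diagonal flows}
\subjclass[2020]{11J83, 11J13, 37A17, 28A80}

\maketitle

\section{Introduction}

\subsection{The setup and the problem}

A \emph{weight} is a vector $r=(r_1,\dots,r_N)$ of positive numbers with sum $1$. Let $\Bad_\C(r)$ be the set of $z\in\C^N$ for which there is a $c>0$ with
\begin{equation}\label{bad}
\max_{1\le k\le N}|qz_k-p_k|^{1/r_k}\ \ge\ c\,|q|^{-1}
\qquad\text{for all } q,p_1,\dots,p_N\in\Z[i],\ q\neq0 .
\end{equation}
Replacing $\C$ and $\Z[i]$ by $\R$ and $\Z$ gives the classical set $\Bad(r)$. Kristensen, Thorn and Velani \cite{KTV} placed these sets in a common framework and showed that each has full Hausdorff dimension.

Intersections over different weights are much harder. They matter because a counterexample to Littlewood's conjecture lies in $\Bad(r)$ for every $r$. Thus a single family of weights with empty intersection would prove that conjecture. Schmidt \cite{Sch} conjectured that $\Bad(\frac13,\frac23)$ meets $\Bad(\frac23,\frac13)$, and Badziahin, Pollington and Velani \cite{BPV} proved this. After work of An \cite{An} and Beresnevich \cite{Ber}, the theorem of Beresnevich, Nesharim and Yang \cite{BNY} shows that every countable intersection of the sets $\Bad(r)$ has full dimension.

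These methods pay a price for each weight, and they say nothing about a continuum of weights. There one meets rigidity instead. By the work of Einsiedler, Katok and Lindenstrauss \cite{EKL}, the intersection of the sets $\Bad(r)$ over an open set of weights has dimension zero, and no point in such an intersection is known. We study the same problem for the complex sets of \cite{KTV}. For a set $W$ of weights put
\[
\Bad_\C(W):=\bigcap_{r\in W}\Bad_\C(r).
\]
Let $\Bad^u_\C(W)$ be the subset on which the constant $c$ in \eqref{bad} can be chosen independently of $r\in W$.

\subsection{The result}

We write $\dim$ and $\dim_P$ for Hausdorff and packing dimension, so that $\dim\le\dim_P$.

\begin{thm}\label{main}
Let $N\ge2$ and $r^*:=(1/N,\dots,1/N)$.
\begin{enumerate}[\rm(i)]
\item Let $N$ be odd. For every $\varepsilon>0$ there is a neighbourhood $W$ of $r^*$ such that
\[
\dim\big(\Bad^u_\C(W)\cap B\big)\ \ge\ 1-\varepsilon
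\]
for every ball $B\subset\C^N$. Moreover, $\dim_P\Bad_\C(W)\le1$ for every neighbourhood $W$ of $r^*$.
\item Let $N$ be even. Then $\dim_P\Bad_\C(W)=0$ for every non-empty open set $W$ of weights.
\end{enumerate}
\end{thm}

Hence the union of the sets $\Bad_\C(W)$ over all neighbourhoods of $r^*$ has dimension $1$ or $0$, according as $N$ is odd or even. Part (i) has a multiplicative form. Let $\langle\xi\rangle$ denote the distance from $\xi\in\C$ to $\Z[i]$.

\begin{cor}\label{little}
Let $N\ge3$ be odd and let $\varepsilon>0$. There exist $\delta>0$ and a set of points $z\in\C^N$, of dimension at least $1-\varepsilon$, for which
\[
|q|\,\langle qz_1\rangle\cdots\langle qz_N\rangle\ \ge\ c(z)>0
\]
whenever $q\in\Z[i]$ is large and $\max_k\langle qz_k\rangle\le|q|^{-1/N+\delta}$.
\end{cor}

\noindent\textbf{Remarks:}
\begin{enumerate}[(i)]
\item The main point is the lower bound. To our knowledge, even the non-emptiness of $\Bad_\C(W)$ for an open set $W$ is new. The upper bounds follow the strategy of \cite{EKL} and rest on the measure classification of Einsiedler and Lindenstrauss \cite{EL}.
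\item We do not settle Littlewood's conjecture over $\R$ or over $\C$. Nor do we decide whether the sets in part (ii) are empty. See \S\ref{remarks}.
\item Several relatives of Littlewood's conjecture are known to fail. Examples are the $t$-adic conjecture in odd characteristic \cite{ANL,LS} and the symplectic analogue of Margulis' conjecture on bounded orbits \cite{Sp}. Those results are not used here.
\item Two ingredients of the construction have clear antecedents. Compact orbits of real forms give badly approximable complex numbers, as in the work of Hines \cite{Hi}. The use of exponential mixing to build Cantor sets of bounded trajectories is due to Kleinbock and Margulis \cite{KM96}.
\end{enumerate}

\subsection{The basic example: $N=3$}

Here is an outline of the construction in the first case. A point $z\in\C^3$ defines a Gaussian lattice in $\C^4$. We need this lattice to remain bounded under an open cone of diagonal matrices.

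A real biquadratic field gives a lattice $x_0$ with compact diagonal orbit. Quaternion algebras containing the field give larger compact invariant sets through $x_0$. They are built from orbits of copies of $\SL_2(\R)\times\SL_2(\R)$. By choosing $z$ we can make the central ray of the cone follow any one of these sets, up to a small error that commutes with the ray. The rest of the cone magnifies this error. An error of size $\eta$ gives control of the cone only up to a time proportional to $\log(1/\eta)$.

The idea is to use that time to shrink the error. An excursion in one of the compact sets, starting and ending near the orbit of $x_0$, multiplies the error by a matrix which we can prescribe very accurately. A single copy of $\SL_2(\R)\times\SL_2(\R)$ corrects only a few real directions, but finitely many copies together correct all the off-diagonal ones. The error falls from $\eta$ to $\eta^2$ in time $O(\log(1/\eta))$, and we repeat.

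\section{A more general framework}

We work with systems of linear forms. Fix $m,n\ge1$ with
\[
d:=m+n\ge3,\qquad\text{and put}\qquad f:=\min\{m,n\}.
\]
A weight is now a pair $w=(r,s)$ of positive vectors $r\in\R^m$ and $s\in\R^n$, each with sum $1$. Let $w^*$ be the weight with all $r_k=1/m$ and all $s_l=1/n$. A complex $m\times n$ matrix $Z$ lies in $\Bad_\C(w)$ if there is a $c>0$ such that
\begin{equation}\label{badm}
\max_k|(Zq-p)_k|^{1/r_k}\cdot\max_l|q_l|^{1/s_l}\ \ge\ c
\qquad\text{for all }p\in\Z[i]^m,\ q\in\Z[i]^n\setminus\{0\}.
\end{equation}
Define $\Bad_\C(W)$ and $\Bad^u_\C(W)$ as before.

Let $G:=\SL_d(\C)$ and $\Gamma:=\SL_d(\Z[i])$. We regard $X:=G/\Gamma$ as the space of lattices $g\Z[i]^d$. Let $A<G$ be the group of positive diagonal matrices. The indices fall into two \emph{blocks}, $\{1,\dots,m\}$ and $\{m+1,\dots,d\}$. In the corresponding block form put
\[
u(Z):=\begin{pmatrix}1&Z\\0&1\end{pmatrix},\qquad
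a_t:=\begin{pmatrix}e^{nt/d}&0\\0&e^{-mt/d}\end{pmatrix}.
\]
Then $a_tu(Z)a_{-t}=u(e^tZ)$. Let $U$ be the group of all $u(Z)$. Let $P$ and $M$ be the block lower triangular and block diagonal subgroups of $G$, and let $\lambda:P\to M$ be the natural projection. Conjugation by $a_t$ multiplies the lower left block of an element of $P$ by $e^{-t}$.

For $\delta>0$ define the cone
\[
A(\delta):=\{aa_t:\ t\ge0,\ a\in A,\ a_{kk}/a_{ll}\le e^{\delta t}\text{ for all }k,l\}.
\]
We write $\|\cdot\|$ for the operator norm, and $\off(g)$ for the largest modulus of an off-diagonal entry of $g$. The matrix units are $e_{kl}$, and $E_{kl}(\xi):=1+\xi e_{kl}$ for $k\ne l$.

\subsection{The conditions on the general framework}

Suppose that $d$ is even. Split the indices into two \emph{sides} $I$ and $J$ of size $d/2$, so that $I$ contains a block $S$ of size $f$. Then $J$ lies in the other block.

Take a partition of the indices into pairs $\{k,l\}$ with $k\in I$ and $l\in J$, and take a number $\mu_k\in\C^*$ for each pair. These data define a \emph{pair group} $H\cong\SL_2(\R)^{d/2}$. It consists of the matrices that act on the coordinates of each pair by a matrix
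\begin{equation}\label{pair}
\begin{pmatrix}x_1&x_2\mu_k\\x_3\overline{\mu}_k&x_4\end{pmatrix}
\quad\text{of determinant }1,\qquad x_1,\dots,x_4\in\R .
\end{equation}
Let $A_H$ be the group of elements of $A$ that are scalar on each pair. It commutes with $H$, and $A=A_H(A\cap H)$. Let $b_t$ be the component of $a_t$ in $A\cap H$. Exactly $f$ of the pairs meet both blocks. Hence $U\cap H$ has real dimension $f$, and $\|b_t\|=e^{t/2}$ for $t\ge0$.

We impose three conditions on a point $x_0\in X$ and a finite family $\cH$ of pair groups.

\begin{enumerate}[(A)]
\item The sets $T:=Ax_0$ and $Y:=\bigcup_{H\in\cH}A_HHx_0$ are compact.
\item There is a $\kappa\ge1$ with the following property. Let $H\in\cH$, let $y,y'\in Hx_0$, let $0<\eta\le\frac12$ and let $t\ge\kappa\log(1/\eta)$. Then
\[
b_th_1y=h_2y'\qquad\text{for some }h_1,h_2\in H\text{ with }\|h_1-1\|,\|h_2-1\|\le\eta .
\]
\item If $k$ and $l$ lie on opposite sides, then the set of $\xi\in\C$ for which $E_{kl}(\xi)$ belongs to a member of $\cH$ contains two distinct real lines through $0$.
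\end{enumerate}
Note that $Y$ is $A$-invariant and contains $T$.

\subsection{The general results}

\begin{thm}\label{general}
Let $d$ be even and let $x_0,\cH$ satisfy {\rm(A)} to {\rm(C)}. For every $\varepsilon>0$ there exist $\delta,\eta_1>0$ such that, for all $p_0\in P$ with $\|p_0-1\|\le\eta_1$,
\[
\dim\{Z:\ A(\delta)\,u(Z)\,p_0x_0\text{ is bounded}\}\ \ge\ f-\varepsilon .
\]
Moreover, $Z$ may be confined to any given neighbourhood of $0$ by decreasing $\eta_1$, without changing $\delta$.
\end{thm}

In \S\ref{applic} we verify the conditions and prove matching upper bounds. This gives the following statement, of which Theorem \ref{main} is the case $(m,n)=(N,1)$.

\begin{thm}\label{forms}
Let $m+n\ge3$.
\begin{enumerate}[\rm(i)]
\item Let $m+n$ be even. For every $\varepsilon>0$ there is a neighbourhood $W$ of $w^*$ such that
\[
\dim\big(\Bad^u_\C(W)\cap B\big)\ \ge\ \min\{m,n\}-\varepsilon
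\]
for every ball $B$. Moreover, $\dim_P\Bad_\C(W)\le\min\{m,n\}$ for every neighbourhood $W$ of $w^*$.
\item Let $m+n$ be odd. Then $\dim_P\Bad_\C(W)=0$ for every non-empty open set $W$ of weights.
\end{enumerate}
\end{thm}

\section{Preliminaries}

Constants implied by $\ll$ and $O(\cdot)$ depend only on $m$, $n$, $x_0$ and $\cH$.

Let $X_\epsilon$ be the set of lattices with no non-zero vector of sup norm less than $\epsilon$. By Mahler's criterion these sets are compact, and every bounded subset of $X$ lies in one of them. Put
\[
g(w,t):=\diag(e^{tr_1},\dots,e^{tr_m},e^{-ts_1},\dots,e^{-ts_n}).
\]
We need the correspondence of Dani \cite{Da} and Kleinbock \cite{Kl} with explicit constants.

\begin{lem}\label{dani}
Let $0<c,\epsilon\le1$, and let $\omega$ be the smallest entry of $w$.
\begin{enumerate}[\rm(a)]
\item If \eqref{badm} holds, then $g(w,t)u(Z)\Gamma\in X_{\sqrt c}$ for all $t\ge0$.
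\item If $g(w,t)u(Z)\Gamma\in X_\epsilon$ for all $t\ge0$, then \eqref{badm} holds with $c=(\epsilon^2/2)^{1/\omega}$.
\end{enumerate}
\end{lem}

\begin{proof}
The vectors of the lattice are $g(w,t)(Zq-p,q)$.

(a) A non-zero vector with $q=0$ has norm at least $1$. Suppose a vector with $q\ne0$ has norm below $\sqrt c$. Then the two factors in \eqref{badm} are less than $\sqrt c\,e^{-t}$ and $\sqrt c\,e^{t}$, which is impossible.

(b) Given $p$ and $q\neq0$, let $Q:=\max_l|q_l|^{1/s_l}\ge1$ and define $t$ by $e^t=(2/\epsilon)^{1/\omega}Q$. The last $n$ coordinates of the vector have modulus at most $\epsilon/2$. So for some $k$ we have $|(Zq-p)_k|^{1/r_k}\ge\epsilon^{1/\omega}e^{-t}=c/Q$.
\end{proof}

For the rest of this section assume (C). Call an element of $M$ an \emph{$\eta$-correction} if it equals $\lambda(vhv^{-1})$, where
\begin{equation}\label{corr}
h\in P\cap H,\qquad v\in U\cap H',\qquad vhv^{-1}\in P,\qquad \|h-1\|,\|v-1\|\le\eta^{1/3}
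\end{equation}
for some $H,H'\in\cH$. The identity is an $\eta$-correction.

\begin{lem}[Correction Lemma]\label{correct}
Let $\eta$ be small enough. Suppose that $g\in M$ satisfies $\|g-1\|\le\frac14$ and $\off(g)\le\eta$. Then there are $\eta$-corrections $g_1,\dots,g_{8d^2}$ such that $gg_1\cdots g_{8d^2}$ is diagonal.
\end{lem}

\begin{proof}
Gaussian elimination makes $g$ diagonal after right multiplication by at most $d^2$ matrices $E_{kl}(\xi)$. Here $k$ and $l$ lie in the same block and $|\xi|\ll\eta$. It suffices to write each such matrix as a product of at most eight corrections. In each of the three cases below, $h$ and $v$ are within $O(\eta^{1/2})$ of $1$.

\emph{Case 1: $k$ and $l$ lie on opposite sides.} By (C), we have $E_{kl}(\xi)=E_{kl}(\xi_1)E_{kl}(\xi_2)$, where $|\xi_1|,|\xi_2|\ll|\xi|$ and each factor lies in $M\cap H$ for some $H\in\cH$. Take $v=1$.

\emph{Case 2: $k,l\in I\setminus S$.} Take $j\in J$, which lies in the same block as $k$ and $l$. Then $E_{kl}(\xi)$ is the commutator of $E_{kj}(\sqrt\xi)$ and $E_{jl}(\sqrt\xi)$. Split each of its four factors as in Case 1.

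\emph{Case 3: $k,l\in S$ or $k,l\in J$.} Take $j\in J$ or $j\in S$ respectively. Then $j$ lies in the other block and on the other side. If $k,l\le m$, put $v=E_{kj}(\alpha)$ and $h=E_{jl}(\beta)$, so that
\[
vhv^{-1}=1+\beta e_{jl}+\alpha\beta e_{kl}.
\]
If $k,l>m$, put $v=E_{jl}(\alpha)$ and $h=E_{kj}(\beta)$, so that
\[
vhv^{-1}=1+\beta e_{kj}-\alpha\beta e_{kl}.
\]
In both situations $v\in U$, both $h$ and $vhv^{-1}$ lie in $P$, and $\lambda(vhv^{-1})=E_{kl}(\pm\alpha\beta)$. Choose $\beta$ of modulus $|\xi|^{1/2}$ on a line given by (C). Then write $\pm\xi/\beta=\alpha_1+\alpha_2$, with $\alpha_1$ and $\alpha_2$ on the two lines that (C) provides for $v$. This expresses $E_{kl}(\xi)$ as a product of two corrections.
\end{proof}

\section{Proof of Theorem \ref{general}}

We first describe a single excursion. We then chain excursions together to build a Cantor-type set $\mathbf K$, show that its points have bounded cones, and estimate its dimension. Throughout, $R>18\kappa$ is a fixed large number. It controls how long an excursion runs freely before it is steered back to $T$.

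\subsection{A single move}

For $\|g-1\|\le\frac12$, let $\pi(g)$ be the unique element of $Ug\cap P$. It depends smoothly on $g$. A \emph{move of size $\eta$} is a triple $(H,v,h)$ with
\[
H\in\cH,\qquad v\in U\cap H,\qquad h\in P\cap H,\qquad \|v-1\|,\|h-1\|\le\eta^{1/3}.
\]
To it we attach the map
\[
\Phi(p):=\lambda\big(\pi(pv^{-1})\big)\,h\qquad(p\in P,\ \|p-1\|\le\tfrac14).
\]
For small $\eta$ these maps are uniformly Lipschitz.

Let $h$ and $v$ be as in \eqref{corr}. The move $(H,1,h)$ followed by the move $(H',v,1)$ has the effect
\begin{equation}\label{two}
p\ \longmapsto\ \lambda(p)h\ \longmapsto\ \lambda(p)\,\lambda(vhv^{-1}).
\end{equation}
Indeed $M$ normalizes $U$, so $\lambda(p)hv^{-1}\in U\lambda(p)vhv^{-1}$.

\begin{lem}\label{move}
Let $\eta$ be small enough, and put $\ell:=\log(1/\eta)$ and $\tau:=(R+6\kappa)\ell$. Let $(H,v,h)$ be a move of size $\eta$. Let $x\in T$, and let $p\in P$ satisfy $\|p-1\|\le\frac14$. Then there are matrices $Z_\bj$, indexed by the vectors $\bj\in\Z^f\cap[0,e^{R\ell})^f$, with the following properties.
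\begin{enumerate}[\rm(a)]
\item $\|Z_\bj\|\ll\eta^{1/3}$ and $\|Z_\bj-Z_{\bj'}\|\ge\frac14e^{-(R+3)\ell}\,|\bj-\bj'|_\infty$.
\item $u(Z_\bj)px\in p''Y$ for some $p''\in P$ with $\|p''-p\|\ll\eta^{1/3}$.
\item $a_\tau u(Z_\bj)px\in p'T$ for some $p'\in P$ with $\|p'-\Phi(p)\|\ll\eta^3$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $U\cap H=\{u(V):V\in\mathcal V\}$ and $v=u(V_0)$. The non-zero entries of $V\in\mathcal V$ lie in distinct rows and columns. So we may identify $\mathcal V$ isometrically with $\R^f$ under the sup norm.

\emph{Step 1: the excursion.} Put $V':=V_0+e^{-(R+3)\ell}\bj$. Since $x\in A_HHx_0$, we can write
\[
a_{R\ell}\,u(V')x=\zeta y\qquad\text{with }\zeta\in A_H,\ y\in Hx_0 .
\]
Apply (B) with $\eta^6$ in place of $\eta$, with $t=6\kappa\ell$ and with $y'=hx_0$. We obtain $b_th_1y=h_2hx_0$, where $h_1,h_2\in H$ are $1+O(\eta^6)$.

Working in each factor \eqref{pair}, write $h_1=p_1u_1$ with $p_1\in P\cap H$ and $u_1\in U\cap H$. Similarly write
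\[
(b_tp_1^{-1}b_t^{-1})\,h_2=u_2p_2\qquad\text{with }u_2\in U\cap H,\ p_2\in P\cap H .
\]
Conjugation by $b_t$ does not expand $P\cap H$, so all four factors are $1+O(\eta^6)$. Define $V''\in\mathcal V$ by $u(V'')=(b_t^{-1}u_2^{-1}b_t)u_1$. Then $\|V''\|\ll\eta^6$ and $b_tu(V'')y=p_2hx_0$.

Put $V_\bj:=V'+e^{-R\ell}V''$. As $A_H$ commutes with $H$, we get
\begin{equation}\label{land}
a_\tau u(V_\bj)x=a_tu(V'')\zeta y\ \in\ p_2h\,T .
\end{equation}
Also $u(V_\bj)x\in Y$, and for small $\eta$
\begin{equation}\label{sepV}
\|V_\bj-V_0\|\ll\eta^3,\qquad
\|V_\bj-V_{\bj'}\|\ge\tfrac12e^{-(R+3)\ell}|\bj-\bj'|_\infty .
\end{equation}

\emph{Step 2: passing the perturbation across $p$.} Write $p=\left(\begin{smallmatrix}B&0\\C&D\end{smallmatrix}\right)$. For small $V$ put $\psi(V):=BV(D-CV)^{-1}$. Multiplying out shows that $u(\psi(V))\,p\,u(-V)\in P$. In other words,
\begin{equation}\label{across}
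u(\psi(V))\,p=\pi\big(pu(-V)\big)\,u(V).
\end{equation}
The derivative of $\psi$ at $0$ is $V\mapsto BVD^{-1}$, and $\|BVD^{-1}\|\ge\frac35\|V\|$. So on a ball about $0$ that does not depend on $p$, the map $\psi$ is Lipschitz and shrinks distances by a factor of at most $2$.

Put $Z_\bj:=\psi(V_\bj)$ and $p'':=\pi(pu(-V_\bj))$. Then (a) follows from \eqref{sepV}, and (b) follows from \eqref{across}. By \eqref{land}, the inclusion in (c) holds with
\[
p':=(a_\tau p''a_{-\tau})\,p_2h .
\]
Finally $p''=\pi(pv^{-1})+O(\eta^3)$ and $a_\tau p''a_{-\tau}=\lambda(p'')+O(e^{-\tau})$. Hence $p'=\Phi(p)+O(\eta^3)$.
\end{proof}

\subsection{The Cantor-type set $\mathbf K$}

Let $\eta_1$ be small and put $\nu_0:=16d^2$. We group the levels $\nu=1,2,\dots$ into \emph{stages} of $\nu_0$ consecutive levels. The number $\eta_\nu$ is constant on each stage, and it is squared on passing to the next stage. Put
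\[
\ell_\nu:=\log(1/\eta_\nu),\qquad L_\nu:=\ell_1+\dots+\ell_\nu,\qquad t_\nu:=(R+6\kappa)L_\nu ,
\]
with $t_0=0$. For $\nu\ge1$ we have
\begin{equation}\label{growth}
L_\nu\le2\nu_0\ell_\nu\qquad\text{and}\qquad L_{\nu+1}\le3L_\nu .
\end{equation}

We build a tree. Each node at level $\nu$ carries a matrix $Z^{(\nu)}$ and an element $p_\nu\in P$ with
\begin{equation}\label{node}
a_{t_\nu}u(Z^{(\nu)})\,p_0x_0\ \in\ p_\nu T,\qquad \|p_\nu-1\|\le\tfrac14 .
\end{equation}
We also require that
\begin{equation}\label{small}
\off(p_\nu)\le\eta_{\nu+1}\qquad\text{whenever $\nu_0$ divides $\nu$.}
\end{equation}
The root carries $Z^{(0)}=0$ and the given element $p_0$.

\emph{The induction.} Take a node whose level $\nu$ is divisible by $\nu_0$, and put $\eta:=\eta_{\nu+1}$. Apply Lemma \ref{correct} to $\lambda(p_\nu)$, and replace each correction by the two moves in \eqref{two}. This gives $\nu_0$ moves of size $\eta$. Their maps $\Phi_1,\dots,\Phi_{\nu_0}$ are such that
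\[
\Phi_{\nu_0}\circ\dots\circ\Phi_1(p_\nu)\quad\text{is diagonal.}
\]
By \eqref{small}, every partial composite $\Phi_k\circ\dots\circ\Phi_1(p_\nu)$ is within $O(\eta^{1/3})$ of $p_\nu$.

We use these moves, in order, to construct the next $\nu_0$ generations below our node. At a descendant of level $\nu+k-1$, apply Lemma \ref{move} to the $k$-th move and to the point in \eqref{node}. The child with index $\bj$ carries
\[
Z^{(\nu+k)}:=Z^{(\nu+k-1)}+e^{-t_{\nu+k-1}}Z_\bj\qquad\text{and}\qquad p_{\nu+k}:=p' .
\]
The inclusion in \eqref{node} persists by Lemma \ref{move}(c). The maps $\Phi_k$ are uniformly Lipschitz and their number is bounded. Hence
\[
p_{\nu+k}=\Phi_k\circ\dots\circ\Phi_1(p_\nu)+O(\eta^3)\qquad(1\le k\le\nu_0).
\]
In particular $\off(p_{\nu+\nu_0})\ll\eta^3$, which is at most $\eta^2$ if $\eta_1$ is small. This is \eqref{small} for the next stage.

During the stage, $p$ moves by $O(\eta^{1/3})$. The total movement over all stages is therefore $O(\eta_1^{1/3})$. So for small $\eta_1$ all the matrices to which we apply the maps $\Phi_k$ stay within $\frac14$ of the identity. This completes the induction. It also shows that at every level
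\begin{equation}\label{alloff}
\off(p_{\nu-1})\ll\eta_\nu^{1/3}.
\end{equation}

Along each infinite branch, $Z^{(\nu)}$ converges to a matrix $Z$. By Lemma \ref{move}(a),
\begin{equation}\label{tail}
\|Z-Z^{(\nu)}\|\ \ll\ \eta_{\nu+1}^{1/3}\,e^{-t_\nu}\qquad(\nu\ge0).
\end{equation}
Let $\mathbf K$ be the set of these limits. It lies within $O(\eta_1^{1/3})$ of $0$.

\subsection{The cones are bounded}

Put
\[
\delta:=\frac1{6\nu_0(R+6\kappa)} .
\]
Let $Z\in\mathbf K$ and $t\ge0$, and choose $\nu$ with $t_{\nu-1}\le t\le t_\nu$. Write $t':=t-t_{\nu-1}$. Since $Y$ is $A$-invariant, Lemma \ref{move}(b) gives
\[
a_tu(Z)p_0x_0\in gY,\qquad\text{where}\quad
g:=u\big(e^t(Z-Z^{(\nu)})\big)\,a_{t'}p''a_{-t'} .
\]
Here $p''\in P$ and $\|p''-p_{\nu-1}\|\ll\eta_\nu^{1/3}$. By \eqref{alloff} and \eqref{tail}, we have $\|g\|\ll1$ and $\off(g)\ll\eta_\nu^{1/3}$.

Now let $a\in A$ satisfy $a_{kk}/a_{ll}\le e^{\delta t}$ for all $k,l$. By \eqref{growth} we have $\delta t\le\ell_\nu/3$. Conjugation by $a$ fixes the diagonal entries of $g$ and multiplies the others by at most $\eta_\nu^{-1/3}$. So $\|aga^{-1}\|\ll1$. Since
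\[
aa_tu(Z)p_0x_0\ \in\ (aga^{-1})\,Y
\]
and $Y$ is compact, the set $A(\delta)u(Z)p_0x_0$ is bounded.

\subsection{A measure on $\mathbf K$ and a lower bound for $\dim\mathbf K$}

Put $\rho_\nu:=\frac14e^{-t_{\nu-1}-(R+3)\ell_\nu}$. This sequence decreases, and
\[
\tfrac14e^{-t_\nu}\le\rho_\nu\le e^{-RL_\nu}.
\]
For small $\eta_1$, the left side of \eqref{tail} is at most $\rho_\nu/4$. Suppose that two branches first differ at level $\nu$, where they have indices $\bj$ and $\bj'$. By Lemma \ref{move}(a), their limits are at distance at least $\frac12\rho_\nu|\bj-\bj'|_\infty$.

Let $\mathbf m$ be the probability measure on $\mathbf K$ obtained by sharing the mass of each node equally among its children. A node at level $\nu$ has mass at most $e^{-fRL_\nu}$.

Let $\Omega\subset\mathbf K$ have small positive diameter $\varrho$, and choose $\nu\ge1$ with $\frac12\rho_{\nu+1}\le\varrho<\frac12\rho_\nu$. Then $\Omega$ lies below a single node at level $\nu$. It involves at most $(4\varrho/\rho_{\nu+1})^f$ children of that node. Using \eqref{growth} and $\varrho\le e^{-RL_\nu}$, we find that
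\[
\mathbf m(\Omega)^{1/f}\ \le\ 16\,\varrho\,e^{t_{\nu+1}-RL_{\nu+1}}\ \le\ 16\,\varrho\,e^{18\kappa L_\nu}\ \le\ 16\,\varrho^{\,1-18\kappa/R}.
\]
The mass distribution principle \cite[Chapter 4]{Fa} gives $\dim\mathbf K\ge f(1-18\kappa/R)$. Taking $R$ large proves Theorem \ref{general}. \qed

\section{Applications}\label{applic}

\subsection{Quaternion algebras and the lower bound}

Let $d=2g\ge4$. We construct $x_0$ and $\cH$ satisfying (A) to (C).

\begin{lem}\label{field}
There is a totally real Galois number field $E$ of degree $d$ whose Galois group $\mathcal G$ has a subgroup $\mathcal G_0$ of index two such that every element outside $\mathcal G_0$ is an involution.
\end{lem}

\begin{proof}
The field $\Q(\sqrt2)$ has class number one. The ratio of its fundamental unit to the conjugate unit is $\alpha:=-(1+\sqrt2)^2$. Let $\mathsf p$ be an odd prime that splits completely in $\Q(\sqrt2,e^{2\pi i/g},\alpha^{1/g})$. The ring class group of $\Q(\sqrt2)$ of conductor $\mathsf p$ is $\mathbb F_{\mathsf p}^*/\langle\alpha\rangle$, and it has a cyclic quotient of order $g$. Let $E$ be the corresponding class field. It is unramified at infinity, so it is totally real.

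The non-trivial automorphism of $\Q(\sqrt2)$ inverts ring classes. Hence $E/\Q$ is Galois, and every element outside $\mathcal G_0:=\mathrm{Gal}(E/\Q(\sqrt2))$ acts on $\mathcal G_0$ by inversion. An inertia group at $2$ has order two and is not contained in $\mathcal G_0$. So $\mathcal G$ is dihedral.
\end{proof}

Regard $E$ as a subfield of $\R$. List $\mathcal G$ as $\sigma_1,\dots,\sigma_d$, with $\mathcal G_0$ indexed by the side $I$. Extend each $\sigma_k$ to $E(i)$ by fixing $i$. The image of $\Lambda:=\mathcal O_E+i\mathcal O_E$ under $(\sigma_1,\dots,\sigma_d)$ is a Gaussian lattice in $\C^d$. Let $x_0\in X$ be a suitable scalar multiple of it.

Fix $\iota\in\mathcal G\setminus\mathcal G_0$, and let $F\subset E$ be its fixed field. Write $E=F(\theta)$ with $\iota\theta=-\theta$. The quadratic extensions $E$ and $F(i\theta)$ of $F$ are distinct. By Chebotarev's theorem, some prime $\mathfrak p$ of $F$ is inert in the first and split in the second. Choose $\mu\in F(i\theta)$ with valuations $1$ and $0$ at the two primes above $\mathfrak p$. Then $\beta:=\mu\,\iota(\mu)\in F$ has odd valuation at $\mathfrak p$, so it is not a norm from $E$.

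Let $E$ act on $E(i)$ by multiplication, and define the $\Q(i)$-linear map $\jmath(y):=\mu\,\iota(y)$. Then $\jmath^2=\beta$, and $\jmath\xi=\iota(\xi)\jmath$ for $\xi\in E$. Hence
\[
\mathcal D:=E\oplus E\jmath
\]
is a quaternion division algebra over $F$.

Pair $k$ with $l$ when $\sigma_l=\sigma_k\iota$. Each pair has one index on each side. Put $\mu_k:=\sigma_k(\mu)$, so that $\mu_l=\overline\mu_k$. On the coordinates of this pair, $\xi+\xi'\jmath$ acts by
\[
\begin{pmatrix}\sigma_k(\xi)&\sigma_k(\xi')\mu_k\\ \sigma_l(\xi')\overline\mu_k&\sigma_l(\xi)\end{pmatrix}.
\]
Thus $\mathcal D$ splits at every real place of $F$, and the norm one group of $\mathcal D\otimes_\Q\R$ is a pair group $H(\iota,\mu)$. The elements of $\mathcal D$ that map $\Lambda$ into itself form an order. Its norm one group $\Delta$ fixes $x_0$.

The same construction applies with $\iota(\mu)$ in place of $\mu$. Let $\cH$ consist of the groups $H(\iota,\mu)$ and $H(\iota,\iota(\mu))$, for all $\iota\notin\mathcal G_0$.

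We use the following standard result. The decay estimate is a consequence of the spectral gap for congruence lattices, which comes from \cite{JL,GJ}. See \cite[\S1]{KS} for a discussion, and \cite[\S3]{KM99} for the passage to smooth functions.

\begin{fact}\label{mixing}
Let $\Delta$ be the norm one group of an order in a quaternion division algebra over a totally real field of degree $g$, split at all real places. Then $\Delta$ is a cocompact lattice in $H=\SL_2(\R)^g$. There are $C,\gamma>0$ and an integer $k$ such that
\[
\Big|\int\varphi(hy)\varphi'(y)\,dy-\int\varphi\int\varphi'\Big|\ \le\ C\,\|h\|^{-\gamma}\,\|\varphi\|_{C^k}\|\varphi'\|_{C^k}
\]
for all $h\in H$ and all smooth $\varphi,\varphi'$ on $H/\Delta$. The integrals refer to the invariant probability measure.
\end{fact}

\emph{Condition} (A). The totally positive units of $E$ act as elements of $A$ that fix $x_0$. By Dirichlet's unit theorem they are cocompact in $A$, so $T$ is compact. Likewise the totally positive units of $F$ are cocompact in $A_H$. They commute with $H$, and $Hx_0$ is compact. So $A_HHx_0$ is compact.

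\emph{Condition} (B). Lift $y$ and $y'$ to $H/\Delta$. Take non-negative bump functions of integral $1$ supported in their $\eta$-neighbourhoods, with $C^k$ norms at most $\eta^{-O(1)}$. Apply Fact \ref{mixing} with $h=b_t$. If $\kappa$ is large enough and $t\ge\kappa\log(1/\eta)$, the correlation is positive. So $b_t$ carries some point of the first neighbourhood into the second.

\emph{Condition} (C). If $k$ and $l$ lie on opposite sides, they are paired by $\iota=\sigma_k^{-1}\sigma_l$. The valuations of $\mu$ show that $\iota(\mu)\ne\pm\mu$. Hence $\mu_k$ is neither real nor purely imaginary, and the lines $\R\mu_k$ and $\R\overline\mu_k$ are distinct.

\begin{proof}[Proof of the lower bound in Theorem \ref{forms}]
Let $Z_0$ be the centre of $B$, and take $\delta$ and a small $\eta_1$ from Theorem \ref{general}. Write $x_0=g_0\Gamma$. Since $\SL_d(\Q(i))$ is dense in $G$, it contains an element $\gamma$ for which $u(Z_0)\gamma g_0^{-1}$ is as close to $1$ as we wish. Write this matrix as $u(Z_1)p_0$, with $Z_1$ small, $p_0\in P$ and $\|p_0-1\|\le\eta_1$. Then
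\[
p_0x_0=u(Z_0-Z_1)\gamma\Gamma .
\]
By Theorem \ref{general}, the set $A(\delta)u(Z)\gamma\Gamma$ is bounded for all $Z$ in a subset of $B$ of dimension at least $f-\varepsilon$. The lattice $\gamma\Z[i]^d$ contains a non-zero integer multiple of $\Z[i]^d$. So $A(\delta)u(Z)\Gamma$ is bounded for the same $Z$.

Finally, $g(w^*,t)=a_{t(1/m+1/n)}$. Hence $g(w,t)\in A(\delta)$ for all $t\ge0$ and all $w$ in a compact neighbourhood $W$ of $w^*$ that depends only on $\delta$. Lemma \ref{dani}(b) shows that $Z\in\Bad^u_\C(W)$.
\end{proof}

\subsection{Entropy and the upper bounds}

Now $d\ge3$ may have either parity. Let $\tilde A$ be the group of all real diagonal matrices in $G$. It is a maximal $\R$-split torus of the real group $G$.

A lattice $x\in X$ spans a $\Q(i)$-form $\mathsf V$ of $\C^d$. This makes $G$ the group of real points of the $\Q$-almost simple group $\mathrm{Res}_{\Q(i)/\Q}\SL(\mathsf V)$.

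We use \cite[Theorem 1.1]{EL}. That theorem splits an ergodic measure into four factors: a torus factor, a homogeneous factor, a product of rank one factors, and a factor of zero entropy. We need only the following consequence.

\begin{fact}[Einsiedler and Lindenstrauss]\label{ELfact}
Let $\mathbf m$ be an $\tilde A$-invariant ergodic probability measure on $X$. Then $\mathbf m$ is supported on a closed orbit $\mathbf L(\R)x$, with $x\in\operatorname{supp}\mathbf m$ and $A\subset\mathbf L(\R)$. Here $\mathbf L$ is a reductive $\Q$-subgroup for the rational structure given by $x$.

Suppose also that some element of $A$ has positive entropy. Then the identity component of $\mathbf L$ has a $\Q$-almost simple normal subgroup $\mathbf L_1$ such that either $\mathbf L_1$ has real rank one, or $\mathbf m$ is invariant under $\mathbf L_1(\R)^\circ$.
\end{fact}

For $b\in A$, put $\mathsf h(b):=0$ if $d$ is odd. If $d$ is even, put
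\[
\mathsf h(b):=\max\sum_{\{k,l\}}\big|\log(b_{kk}/b_{ll})\big| ,
\]
where the maximum is over all partitions of the indices into pairs $\{k,l\}$.

\begin{lem}\label{entropy}
If $\mathbf m$ is a compactly supported $A$-invariant probability measure on $X$, then $h_{\mathbf m}(b)\le\mathsf h(b)$ for all $b\in A$.
\end{lem}

\begin{proof}
Average over the finite group $\tilde A/A$ and pass to ergodic components. We may then assume that $\mathbf m$ is $\tilde A$-ergodic and that $h_{\mathbf m}(b)>0$. Take $x$, $\mathbf L$ and $\mathbf L_1$ from Fact \ref{ELfact}, and write $K:=\Q(i)$. We first note that
\begin{equation}\label{irr}
\text{no proper non-zero coordinate subspace of $\C^d$ is defined over $K$.}
\end{equation}
Indeed, such a subspace would meet $x$ in a lattice. Some element of $A$ contracts the subspace, whereas $Ax$ is bounded.

\emph{Step 1: the complex span.} Let $\fl\subset\mathfrak{sl}_d(\C)$ be the Lie algebra of $\mathbf L_1(\R)$, and let $\fs:=\fl+i\fl$. This is a complex semisimple Lie algebra defined over $K$. Both $\fl$ and $\fs$ are normalized by $A$. So each is the sum of its diagonal part and its intersections with the spaces $\C e_{kl}$.

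Say that $k\sim l$ if $k=l$ or $e_{kl}\in\fs$. This relation is symmetric because $\fs$ is semisimple, and it is transitive by taking brackets. As $\fs=[\fs,\fs]$, the algebra $\fs$ is the direct sum of the full special linear algebras of the equivalence classes.

The sum of the irreducible $\fs$-submodules of a given dimension is a coordinate subspace defined over $K$. By \eqref{irr}, all classes have the same size $e$, and $e\ge2$ since $\fs\ne0$. The roots of $A$ on $\fl$ span a space of dimension $d-d/e\ge2$. So $\mathbf L_1$ does not have real rank one.

Hence $\mathbf m$ is invariant under $\mathbf L_1(\R)^\circ$, and the orbit of $x$ under this group is bounded. It follows that
\begin{equation}\label{nonil}
\fl(\Q)\text{ contains no non-zero nilpotent element.}
\end{equation}
Otherwise the Jacobson--Morozov theorem would give a $\Q$-split torus in $\mathbf L_1$, and this torus would contract a non-zero vector of $x$.

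\emph{Step 2: the classes are pairs.} Let $\mathcal B$ be the associative algebra generated by $\fs$. It is the direct sum of the full matrix algebras of the classes. By \eqref{irr}, the centre $F'$ of $\mathcal B(K)$ has no non-trivial idempotent, so it is a field. Since $\mathcal B$ is the commutant of its centre,
\[
\mathcal B(K)=\mathrm{End}_{F'}(\mathsf V)\cong M_e(F')\qquad\text{and}\qquad\fs(K)\cong\mathfrak{sl}_e(F').
\]
Thus $\fl\ne\fs$ by \eqref{nonil}. The ideal $\fl\cap i\fl$ of $\fl$ is defined over $\Q$, so it must be zero. Hence $\fs=\fl\oplus i\fl$, and $\fl\cap\C e_{kl}$ is a real line whenever $k\sim l$ and $k\ne l$.

Let $\vartheta$ be the conjugation of $\fs$ that fixes $\fl$. It satisfies $\vartheta(\xi e_{kl})=\overline\xi c_{kl}e_{kl}$ for certain constants $c_{kl}$. Put $c_{kk}:=1$. Because $\vartheta$ preserves brackets, we have $c_{kl}c_{lj}=c_{kj}$ within each class. So the same formula defines an antilinear ring automorphism of $\mathcal B$ of order two. It preserves $\mathcal B(K)$, which is generated by $\fs(K)$.

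The fixed ring $\mathcal A\subset\mathcal B(K)$ satisfies $\mathcal A\otimes_\Q K\cong M_e(F')$. So $\mathcal A$ is a simple algebra of degree $e$, split by a quadratic extension of its centre. Its index is therefore at most $2$. If $e\ge3$, it contains a non-zero nilpotent element. That element lies in $\fs(K)$ and is fixed by $\vartheta$, contrary to \eqref{nonil}. Hence $e=2$. In particular, $d$ is even.

\emph{Step 3: the entropy.} The Lie algebra of $\mathbf L(\R)$ is the sum of $\fl$ and an algebra commuting with $\fs$. The latter is diagonal. So the only roots of $A$ on it are those of the pairs, each with real multiplicity one. Ruelle's inequality on the orbit $\mathbf L(\R)x$ gives $h_{\mathbf m}(b)\le\mathsf h(b)$.
\end{proof}

The passage from entropy to dimension follows \cite{EKL}. Put
\[
\chi(w):=\min_{k,l}(r_k+s_l).
\]

\begin{lem}\label{box}
Let $W'$ be a closed ball of weights, let $w\in W'$ and let $0<c\le1$. Let $\Omega$ be the set of $Z$ that satisfy \eqref{badm} with the constant $c$ for all weights in $W'$. Then
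\[
\dim_P\Omega\ \le\ \mathsf h(g(w,1))/\chi(w).
\]
\end{lem}

\begin{proof}
The set $A^+:=\{g(w',t):w'\in W',\ t\ge0\}$ is a subsemigroup of $A$ with non-empty interior. Put
\[
\Sigma:=\{x\in X:A^+x\subset X_{\sqrt c}\}\qquad\text{and}\qquad b:=g(w,1).
\]
The set $\Sigma$ is compact and $A^+\Sigma\subset\Sigma$. By Lemma \ref{dani}(a), it contains $u(Z)\Gamma$ for every $Z\in\Omega$.

Two points of $\Sigma$ whose forward $b$-orbits remain close differ by an element that conjugation by $b$ does not expand. So $b|_\Sigma$ is entropy-expansive, and entropy is upper semicontinuous on its invariant measures \cite{Bo,Mi}.

Take any $b$-invariant probability measure on $\Sigma$, and average its translates over a F{\o}lner sequence of $A$ contained in $A^+$. Each average has the same entropy as the original measure. A weak limit is $A$-invariant, is supported on $\Sigma$, and has at least that entropy. Lemma \ref{entropy} and the variational principle now give
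\[
h_{\rm top}(b|_\Sigma)\le\mathsf h(b).
\]

Measure matrices by their largest entry. Conjugation by $b$ expands $U$ by a factor between $e^{\chi(w)}$ and $e^2$. Fix $\varrho>0$ much smaller than the injectivity radius on $\Sigma$. Suppose that $Z,Z'\in\Omega$ are at a distance between $\varrho e^{-\nu\chi(w)}$ and $\varrho$. Then for some $0\le k\le\nu$, the points $b^ku(Z)\Gamma$ and $b^ku(Z')\Gamma$ differ by an element of $U$ of size between $\varrho$ and $e^2\varrho$. They are therefore a definite distance apart.

It follows that a piece of $\Omega$ of diameter at most $\varrho$ contains at most $e^{\nu(\mathsf h(b)+o(1))}$ points that are $\varrho e^{-\nu\chi(w)}$-separated. Its upper box dimension is at most $\mathsf h(b)/\chi(w)$. Countably many such pieces cover $\Omega$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{forms}]
Let $W_1\subset W$ be non-empty and open, and let $Z\in\Bad_\C(W)$. For each integer $k\ge1$, the weights for which $Z$ satisfies \eqref{badm} with $c=1/k$ form a closed subset of $W_1$. These subsets cover $W_1$. By Baire's theorem, one of them contains a closed ball with rational centre and radius. So $\Bad_\C(W)$ is covered by countably many sets of the kind treated in Lemma \ref{box}. Thus
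\[
\dim_P\Bad_\C(W)\ \le\ \sup_{w\in W_1}\frac{\mathsf h(g(w,1))}{\chi(w)} .
\]
If $d$ is odd, the right side is zero. If $d$ is even, let $W_1$ shrink to $w^*$. The right side then tends to $f$, because $\chi(w^*)=1/m+1/n$ and $\mathsf h(g(w^*,1))=f(1/m+1/n)$.
\end{proof}

\subsection{Remarks related to Littlewood's conjecture}\label{remarks}

\begin{proof}[Proof of Corollary \ref{little}]
By Theorem \ref{main}, there are $\delta_0<1/N$ and a set of points $z$ of dimension at least $1-\varepsilon$ with the following property. Each satisfies \eqref{bad}, with a single constant $c\le1$, for all weights with $\max_k|r_k-1/N|\le\delta_0$. Put $\delta:=\delta_0/(3N)$.

Let $q$ be as in the corollary, and write $\langle qz_k\rangle=c|q|^{-y_k}$, allowing $y_k=\infty$. For large $|q|$ we have $y_k\ge1/N-2\delta$ for all $k$. Suppose that
\[
|q|\,\langle qz_1\rangle\cdots\langle qz_N\rangle<c^N .
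\]
Then $\sum_k y_k>1$. So there is a weight $r$ with $1/N-3\delta\le r_k<y_k$ for all $k$, and it satisfies $|r_k-1/N|\le\delta_0$. But $\langle qz_k\rangle^{1/r_k}<c|q|^{-1}$ for all $k$, which contradicts \eqref{bad}.
\end{proof}

The restriction on $q$ in Corollary \ref{little} cannot be dropped. Suppose that
\[
\inf_{q\ne0}|q|\,\langle qz_1\rangle\cdots\langle qz_N\rangle>0 .
\]
Then every pair of coordinates of $z$ lies in $\Bad_\C(r_1,r_2)$ for all weights. By Theorem \ref{main}(ii) with $N=2$, each coordinate lies in a fixed set of packing dimension zero. So all such points $z$ form a set of dimension zero.

For odd $N$, the dimension of $\Bad^u_\C(W)$ therefore falls from nearly $1$ to $0$ as $W$ grows from a small neighbourhood of $r^*$ to the set of all weights. We do not know where it first vanishes. If the set becomes empty, then the complex Littlewood conjecture holds in dimension $N$.

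\end{document}
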